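\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hdot}{\dot{H}^1}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\EMPH}[1]{\medskip\noindent\textit{#1}.}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title[Nonradial self-similar waves]{Self-similar solutions of the focusing nonradial wave equation up to the energy-critical exponent}
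\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Liouville theorem for the focusing semilinear wave equation, for every power up to and including the energy-critical one. A self-similar solution which exists on the whole half-space $t<0$ is either zero or the ODE blow-up solution. No symmetry, sign or growth condition is imposed. This is the analogue for waves of the theorem of Giga and Kohn for the heat equation, and it fails for supercritical powers. At the critical power we also identify all the self-similar solutions with finite energy in the light cone: they are in bijection with the stationary solutions fixed by the Kelvin transformation. There are infinitely many of them, but only the ODE solution can describe a type I singularity at the first blow-up time. Finally, we construct stationary solutions whose leading harmonic polynomial at infinity has any prescribed degree, which answers a question of Duyckaerts, Kenig and Merle.
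\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This article is about the singularities of the focusing wave equation
\begin{equation}
\label{NLW}
\partial_t^2u-\Delta u=|u|^{p-1}u,\qquad (t,x)\in\RR\times\RR^N .
\end{equation}
The unknown $u$ is real, $N\geq 2$, and
\begin{equation}
\label{range}
1<p\leq p_S:=\frac{N+2}{N-2}\qquad(1<p<\infty\text{ if }N=2).
\end{equation}
The equation is invariant under the Lorentz group and under the scaling
$$u_\lambda(t,x)=\lambda^{\alpha}u(\lambda t,\lambda x),\qquad \alpha=\frac{2}{p-1}.$$
Our main interest is the case $p=p_S$, where the scaling preserves the energy
$$E[u]=\int\Big(\frac12(\partial_tu)^2+\frac12|\nabla u|^2-\frac{1}{p+1}|u|^{p+1}\Big)dx.$$

For $p=p_S$, solutions which stay bounded in $\hdot\times L^2$ are governed by the set
$$\Sigma=\Big\{Q\in\hdot(\RR^N)\setminus\{0\}\ :\ -\Delta Q=|Q|^{\frac{4}{N-2}}Q\Big\}.$$
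This set is stable under the conformal group, and in particular under the Kelvin transformation $\TTT Q(x)=|x|^{2-N}Q(x/|x|^2)$. In dimensions $3$, $4$ and $5$, Duyckaerts, Kenig and Merle \cite{DKM} proved that solutions with the compactness property are Lorentz transforms of elements of $\Sigma$, under a nondegeneracy assumption. With Jia, they decomposed every bounded solution into such solitary waves and a radiation term along a sequence of times \cite{DJKM}. For $N=3$, Chen, Holmer and Shen \cite{CHS1} have now removed the nondegeneracy assumption. They also obtained the decomposition of bounded global solutions along a subsequence of any sequence of times.

For unbounded solutions the soliton resolution conjecture is open. The part of the solitary waves should then be played by the self-similar solutions
\begin{equation}
\label{SS}
u(t,x)=(-t)^{-\alpha}\,U\Big(\frac{x}{-t}\Big),\qquad t<0 .
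\end{equation}
The function \eqref{SS} solves \eqref{NLW} if and only if
\begin{equation}
\label{PE}
\sum_{i,j}(\delta_{ij}-y_iy_j)\partial_{i}\partial_jU-2(\alpha+1)\,y\cdot\nabla U-\alpha(\alpha+1)U+|U|^{p-1}U=0 .
\end{equation}
This equation is elliptic for $|y|<1$, that is inside the backward light cone, and hyperbolic for $|y|>1$. Its constant solutions are $0$ and $\pm\kappa$, where $\kappa^{p-1}=\alpha(\alpha+1)$. The constant $\kappa$ is the ODE blow-up solution. Its Lorentz transforms are
$$\kappa_\ell(y)=\kappa\,\frac{(1-|\ell|^2)^{\alpha/2}}{(1-\ell\cdot y)^{\alpha}},\qquad |\ell|<1 .$$
Numerical simulations suggest that the ODE solution describes generic blow-up \cite{BCT}. For $p=p_S$, the state of knowledge on the other solutions of \eqref{PE} is summarized by Collot and Li \cite[\S1.2]{CoLi} in dimension $4$. No nontrivial smooth one is radial, and the only nonradial examples they list are lifted from a lower dimension.

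\begin{defi}
\label{D:profile}
Let $0<R\leq\infty$. A \emph{profile on $B_R=\{|y|<R\}$} is a function $U\in H^1_{\loc}(B_R)\cap L^{2p}_{\loc}(B_R)$ which satisfies \eqref{PE} in the sense of distributions. A \emph{finite energy profile} is a function $U\in H^1(B_1)$ which satisfies \eqref{PE} in the sense of distributions on $B_1$.
\end{defi}

A solution which blows up for the first time at $t=0$ exists on the whole half-space $t<0$. The profiles relevant to the first blow-up time are thus the profiles on $\RR^N$. Our main result determines them.

\begin{theo}
\label{T:main}
Assume \eqref{range}. The only profiles on $\RR^N$ are the constants $0$, $\kappa$ and $-\kappa$.
\end{theo}

Nothing is assumed about the behaviour of $U$ at infinity. The restriction $p\leq p_S$ cannot be dropped. Indeed, if $p=3$ and $N\geq5$, the function
$$U(y)=\frac{2\sqrt{2(N-1)(N-4)}}{N-4+3|y|^2},$$
found by Glogi\'c and Sch\"orkhuber \cite{GlSc}, is a smooth profile on $\RR^N$. For the cubic equation, the conclusion of Theorem \ref{T:main} therefore holds in dimension $N\geq 2$ exactly when $N\leq4$.

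For the heat equation, Giga and Kohn \cite{GiKo} proved that bounded self-similar profiles are constant in the same range \eqref{range}. Their theorem is the basis of the description of type I singularities in that setting. Theorem \ref{T:main} has the following consequence of the same kind.

\begin{corol}
\label{C:typeI}
Assume \eqref{range}. Let $u$ be a locally Lipschitz solution of \eqref{NLW} on $(0,T)\times\{|x-x_0|<\rho\}$ such that
\begin{equation}
\label{typeI}
(T-t)^{\alpha}|u(t,x)|+(T-t)^{\alpha+1}|\nabla_{t,x}u(t,x)|\leq C .
\end{equation}
Assume that for some $\lambda_n\to0$ the functions $\lambda_n^\alpha u(T+\lambda_nt,x_0+\lambda_nx)$ converge, pointwise in the cone $\{|x|<-t\}$, to a function of the form \eqref{SS}. Then $U\in\{0,\kappa,-\kappa\}$, and the convergence is locally uniform on $\{t<0\}$.
\end{corol}

Unlike the theorem of Giga and Kohn, Theorem \ref{T:main} cannot be proved in the elliptic region, because \eqref{PE} has many solutions there. At the critical exponent they are described by $\Sigma$ itself. Let $\Omega(x)=\frac{2}{1+|x|^2}$.

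\begin{theo}
\label{T:Kelvin}
Let $N\geq3$ and $p=p_S$. The formula
\begin{equation}
\label{corresp}
Q(x)=\Omega(x)^{\frac{N-2}{2}}\,U\big(\Omega(x)x\big)
\end{equation}
defines a bijection from the set of non-zero finite energy profiles onto $\{Q\in\Sigma:\ \TTT Q=Q\}$. Every finite energy profile is Lipschitz continuous on $\overline{B_1}$. If $N\in\{3,4\}$, it extends to a real-analytic profile on $B_R$ for some $R>1$.
\end{theo}

Thus the same elliptic problem produces the solitary waves and the self-similar solutions. Our last theorem concerns this problem. An element of $\Sigma$ behaves at infinity like the Kelvin transform of a homogeneous harmonic polynomial. It is asked in \cite[Remark 3.2]{DKM} whether all degrees occur.

\begin{theo}
\label{T:degree}
Let $N\geq3$ and let $k\geq1$ be an integer. There exists $Q\in\Sigma$ such that
$$Q(x)=\frac{\im (x_1+ix_2)^k}{|x|^{N-2+2k}}+o\Big(\frac{1}{|x|^{N-2+k}}\Big),\qquad |x|\to\infty .$$
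\end{theo}

Theorem \ref{T:Kelvin} and the construction behind Theorem \ref{T:degree} yield the following.

\begin{corol}
\label{C:many}
Let $N\geq3$ and $p=p_S$.
\begin{enumerate}
\item\label{I:sign} The non-zero finite energy profiles which do not change sign are the functions $\pm\kappa_\ell$.
\item\label{I:many} There are infinitely many sign-changing finite energy profiles, no two of which are related by a Lorentz transformation.
\item\label{I:lift} If $N=4$ and $k\geq2$, there is a finite energy profile which has the sign of $\im\big((y_1+iy_2)^k(y_3-iy_4)\big)$. The corresponding solution \eqref{SS} is not invariant under the translations in any space-time direction, so it is not lifted from a lower dimension.
\end{enumerate}
\end{corol}

In dimensions $3$ and $4$, each sign-changing profile thus gives a solution which is smooth in a cone wider than the light cone and singular at the vertex. By Theorem \ref{T:main}, this solution cannot be continued to the half-space $t<0$: it meets other singularities at earlier times.

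Two limitations should be stated. We do not prove that type I singularities are asymptotically self-similar. This is an assumption in Corollary \ref{C:typeI}, and the resolution of unbounded solutions remains open. Also, Theorem \ref{T:Kelvin} reduces the classification of profiles to that of $\Sigma$, which is not known.

\medskip

Here is an outline of the proof of Theorem \ref{T:main}. We average over the spheres $|y|=r$ two identities: the conservation of energy, and the equation multiplied by $U$. Once the potential energy is eliminated, the mean $I(r)$ of $U^2$ appears only through its derivatives. This leaves a system of two differential equations for $I'(r)$ and for the energy $\EEE(r)$ of the ball $B_r$ (Section \ref{S:prelim}). The exponent enters through the sign of
\begin{equation}
\label{delta}
\delta=2\alpha+2-N,
\end{equation}
which is nonnegative exactly in the range \eqref{range}, and vanishes when $p=p_S$.

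Inside the cone, a monotonicity formula with two explicit weights shows that $\EEE(1)\geq0$ (Section \ref{S:inside}). It also gives the weighted estimate needed for Theorem \ref{T:Kelvin}. Outside the cone, $r$ is a time variable. The system is cooperative there, and the sign of $\EEE(1)$ propagates to $\EEE$ and $I'$. A concavity argument then forces $I$ to blow up at a finite radius, unless $U$ is constant for $|y|>1$ (Section \ref{S:proof}). Theorem \ref{T:degree} and Corollary \ref{C:many} are proved in Section \ref{S:degree}.

\medskip

We close with the origin of the tools and with some related works. The concavity argument is an adaptation of Levine's \cite{Levine}. Radial solutions of \eqref{PE} were studied by ODE methods in \cite{KaWe,BMW,BBMW,DaDu}. In particular, \cite{BBMW} gives infinitely many radial profiles in the cone for $p=N=3$, and finds that they become singular outside. In dimension one the finite energy profiles were classified by Merle and Zaag \cite{MeZa07}. A Lyapunov functional in similarity variables is available for $p\leq\frac{N+3}{N-1}$, see \cite{AnMe,MeZa03,MeZa05}. For $p=p_S$, Kenig and Merle \cite{KeMe} excluded the profiles which vanish on $|y|=1$, by a change of variable near the cone followed by unique continuation. The passage to the hemisphere in \S\ref{SS:sphere} is a global form of this idea. The change of variables itself is elementary, and the point of Theorem \ref{T:Kelvin} is that finite energy selects exactly the Neumann condition.

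Sign-changing elements of $\Sigma$ were constructed by Ding \cite{Ding}, and later in \cite{dPMPP,Clapp} among others. We use the equivariant variational method of \cite{Ding,Clapp}. The degree $k=1$ in Theorem \ref{T:degree} is obtained by inversion at a regular zero of any such solution, as in \cite{Yuan}. The degree $k=2$ for $N=3$ appears in \cite{CHS2}, where the order of vanishing is also read from the sign of the solution.

\begin{notations}
We write $r=|y|$ and $U_r$ for the radial derivative, and $\la g\ra(r)$ for the mean value of $g$ on the sphere $\{|y|=r\}$. We often use the relations
\begin{equation}
\label{algebra}
(p+1)\alpha=2(\alpha+1)=N+\delta .
\end{equation}
The letters $c$ and $C$ denote positive constants, which may vary from one line to the next.
\end{notations}

\section{Preliminaries on self-similar solutions}
\label{S:prelim}
Equation \eqref{PE} is locally uniformly elliptic in $B_1$, and its nonlinearity is at most critical. Hence any $H^1_{\loc}$ solution is of class $C^2$ in $B_1$ (see \cite{Trudinger}). In particular, a finite energy profile is a profile on $B_1$.

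Let $U$ be a profile on $B_R$. For $0<r<R$ we set
\begin{gather*}
I=\la U^2\ra,\qquad m=\la UU_r\ra,\qquad A=\la U_r^2\ra,\qquad D=\la|\nabla U|^2-U_r^2\ra,\\
e=\frac12\la(\alpha U+rU_r)^2\ra+\frac12(A+D)-\frac{\la|U|^{p+1}\ra}{p+1},\qquad \EEE(r)=\int_0^re(s)s^{N-1}ds .
\end{gather*}
The functions $A$ and $D$ are nonnegative and locally integrable on $(0,R)$. The function $I$ is locally absolutely continuous, and
\begin{equation}
\label{CS}
I'=2m,\qquad m^2\leq IA .
\end{equation}

\begin{lemma}
\label{L:system}
In the sense of distributions on $(0,R)$,
\begin{gather}
\label{sys1}
(r^\delta\EEE)'=r^{2\alpha}(\alpha m+rA),\\
\label{sys2}
(r^2-1)m'+\frac{1+\delta}{r}m=\frac{p+3}{2}(r^2-1)A+\frac{p-1}{2}D+(p+1)\delta\,\frac{\EEE}{r^N}.
\end{gather}
\end{lemma}

\begin{proof}
\EMPH{Step 1. Conservation of energy}
Define $u$ by \eqref{SS} on $\{|x|<-Rt\}$. Then $u\in H^1_{\loc}$ and $|u|^{p-1}u\in L^2_{\loc}$. We mollify \eqref{NLW} in space-time, multiply by the time derivative of the mollified solution, and pass to the limit. This gives
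$$\partial_t\Big(\frac12|\nabla_{t,x}u|^2-\frac{|u|^{p+1}}{p+1}\Big)=\Div(\partial_tu\,\nabla u)$$
in the sense of distributions. The energy density has the form $(-t)^{-2\alpha-2}\mathbf e(y)$, with $\la\mathbf e\ra=e$. Also $\partial_tu=(-t)^{-\alpha-1}(\alpha U+y\cdot\nabla U)$. Since $(2\alpha+2)\mathbf e+y\cdot\nabla\mathbf e=\Div(y\mathbf e)+\delta\mathbf e$, we obtain
$$\Div\big(y\,\mathbf e-(\alpha U+y\cdot\nabla U)\nabla U\big)=-\delta\,\mathbf e\quad\text{in }B_R.$$
Test this against $\int_{|y|}^R\theta(s)ds$, where $\theta\in C_0^\infty(0,R)$. We get $r^{N-1}(re-\alpha m-rA)=-\delta\EEE$ almost everywhere, that is
\begin{equation}
\label{flux}
e=\frac{\alpha m}{r}+A-\delta\frac{\EEE}{r^N}.
\end{equation}
As $\EEE'=r^{N-1}e$ and $\delta+N-2=2\alpha$, this is \eqref{sys1}.

\EMPH{Step 2. Elimination of the potential energy}
Equation \eqref{PE} holds in $H^{-1}_{\loc}$, so we may test it against $\theta(|y|)U$. The result is
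$$(1-r^2)m'+\Big(\frac{N-1}{r}-2(\alpha+1)r\Big)m=(1-r^2)A+D+\alpha(\alpha+1)I-\la|U|^{p+1}\ra .$$
On the other hand, by the definition of $e$ and \eqref{algebra},
$$(p+1)e=\alpha(\alpha+1)I+2(\alpha+1)rm+\frac{p+1}{2}\big((1+r^2)A+D\big)-\la|U|^{p+1}\ra .$$
When we subtract these equalities, the terms in $\la|U|^{p+1}\ra$, in $I$ and in $rm$ all cancel:
$$(1-r^2)m'+\frac{N-1}{r}m=(p+1)e+\Big(1-r^2-\frac{p+1}{2}(1+r^2)\Big)A-\frac{p-1}{2}D .$$
Replacing $e$ by \eqref{flux} and using \eqref{algebra}, we obtain \eqref{sys2}.
\end{proof}

By \eqref{sys2}, $m$ is locally absolutely continuous away from $r=0$ and $r=1$. The next claim will dispose of the boundary terms on the light cone.

\begin{claim}
\label{C:boundary}
Let $J$ be one of the intervals $(\frac12,1)$ and $(1,2)$. Assume that $U$ is a profile on a ball containing the shell $\{|y|\in J\}$, and that $U$ is $H^1$ on this shell. Then $I$ is bounded on $J$, and there is a sequence $r_n\in J$ such that $r_n\to1$ and $|1-r_n|^{1/2}m(r_n)\to0$.
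\end{claim}

\begin{proof}
The functions $I$ and $A$ are integrable on $J$. By \eqref{CS}, so is $I'$, and thus $I$ is bounded. Using \eqref{CS} again, $m^2$ is integrable on $J$. Since $|1-r|^{-1}$ is not, the sequence exists.
\end{proof}

\section{Properties of profiles inside the light cone}
\label{S:inside}
In \S\ref{SS:monotone} we show that the energy of a profile in $B_1$ is nonnegative. In \S\ref{SS:sphere} we specialize to $p=p_S$ and prove Theorem \ref{T:Kelvin}.

\subsection{A monotonicity formula}
\label{SS:monotone}
For $0\leq r<1$, let
\begin{equation}
\label{weights}
\phi(r)=\int_0^1\frac{(1-r^2s^2)^{\frac\delta2}\,s^N}{\sqrt{1-s^2}}\,ds,\qquad
\psi(r)=\int_0^1\frac{(1-r^2s^2)^{\frac\delta2-1}\,s^N}{\sqrt{1-s^2}}\,ds .
\end{equation}
These functions are smooth and positive. The function $\phi$ is continuous up to $r=1$, with $\phi(1)>0$. The following properties are checked in Appendix \ref{A:weights}.

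\begin{claim}
\label{C:weights}
For $0\leq r<1$,
\begin{gather}
\label{w1}
r\phi'=\delta(\phi-\psi),\\
\label{w2}
(N+\delta)\phi=(N+\delta)\psi-(N+1)r^2\psi+r(1-r^2)\psi',\\
\label{w3}
(1-r^2)\psi\leq\phi,\qquad (1-r^2)\psi\leq\frac\pi2\sqrt{1-r^2}.
\end{gather}
If $\delta=0$, we also have $\psi(r)\geq c(1-r^2)^{-1/2}$.
\end{claim}

\begin{prop}
\label{P:positive}
Assume \eqref{range}, and let $U$ be a finite energy profile. Then
\begin{equation}
\label{positive}
(p+1)\,\phi(1)\,\EEE(1)\geq\frac{p-1}{2}\int_0^1(\phi A+\psi D)\,r^{N-1}dr .
\end{equation}
In particular $\EEE(1)\geq0$, and $U$ is constant in $B_1$ if $\EEE(1)=0$.
\end{prop}

\begin{proof}
By the Sobolev inequality, $\EEE$ is continuous on $[0,1]$. Let
$$Y(r)=(p+1)\phi\,\EEE-r^{N-1}(1-r^2)\psi\,m .$$
We rewrite \eqref{sys1} and \eqref{sys2} as
\begin{align*}
\EEE'&=-\frac\delta r\EEE+r^{N-2}(\alpha m+rA),\\
(1-r^2)m'&=\frac{1+\delta}{r}m+\frac{p+3}{2}(1-r^2)A-\frac{p-1}{2}D-(p+1)\delta\frac{\EEE}{r^N}.
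\end{align*}
Together with \eqref{algebra}, these equations give
\begin{align*}
Y'={}&\frac{p+1}{r}\big[r\phi'-\delta\phi+\delta\psi\big]\EEE\\
&+r^{N-2}\big[(N+\delta)\phi-(N+\delta)\psi+(N+1)r^2\psi-r(1-r^2)\psi'\big]m\\
&+r^{N-1}\Big[\Big((p+1)\phi-\frac{p+3}{2}(1-r^2)\psi\Big)A+\frac{p-1}{2}\psi D\Big].
\end{align*}
The first two brackets vanish by \eqref{w1} and \eqref{w2}. By the first inequality in \eqref{w3},
$$Y'\geq\frac{p-1}{2}(\phi A+\psi D)r^{N-1}.$$
Since $U$ is $C^2$ near the origin, $Y(r)\to0$ as $r\to0$. Let $r_n\nearrow1$ be given by Claim \ref{C:boundary}. By the second inequality in \eqref{w3}, $Y(r_n)\to(p+1)\phi(1)\EEE(1)$. Integrating on $(0,r_n)$ and letting $n\to\infty$, we obtain \eqref{positive}.
\end{proof}

\subsection{Profiles as stationary solutions}
\label{SS:sphere}
In this subsection $N\geq3$ and $p=p_S$, so that
$$\delta=0,\qquad 2(\alpha+1)=N,\qquad\alpha(\alpha+1)=\frac{N(N-2)}{4}.$$
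We write the points of the unit sphere $S^N$ as $(y,z)\in\RR^N\times\RR$, and we consider the equation
\begin{equation}
\label{Yamabe}
-\Delta_{S^N}q+\frac{N(N-2)}{4}q=|q|^{\frac{4}{N-2}}q .
\end{equation}
Its $H^1$ solutions are of class $C^2$ \cite{Trudinger}. Let $\sigma(x)=(\Omega(x)x,\Omega(x)-1)$ be the inverse stereographic projection. It is classical that
\begin{equation}
\label{stereo}
q\longmapsto Q=\Omega^{\frac{N-2}{2}}\,q\circ\sigma
\end{equation}
is a bijection from the non-zero $H^1(S^N)$ solutions of \eqref{Yamabe} onto $\Sigma$. It transforms the reflection $z\mapsto-z$ into $\TTT$. The first assertion of Theorem \ref{T:Kelvin} is thus equivalent to the following statement.

\begin{prop}
\label{P:sphere}
A function $U$ on $B_1$ is a finite energy profile if and only if $q(y,z)=U(y)$ is an $H^1(S^N)$ solution of \eqref{Yamabe}.
\end{prop}

\begin{proof}
We use $y\in B_1$ as a coordinate on the upper hemisphere $S^N_+$, where $z=\sqrt{1-r^2}$. The inverse of the metric is $\delta_{ij}-y_iy_j$ and the volume element is $z^{-1}dy$. Hence
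$$\Delta_{S^N}=\sum_{i,j}(\delta_{ij}-y_iy_j)\partial_i\partial_j-Ny\cdot\nabla,$$
and \eqref{PE} in $B_1$ is the same equation as \eqref{Yamabe} in the open hemisphere.

\EMPH{Step 1. Finite energy on the hemisphere}
Let $U$ be a finite energy profile. We have
$$\int_{S^N_+}\big(|\nabla q|^2+q^2\big)=|S^{N-1}|\int_0^1\Big(zA+\frac{D+I}{z}\Big)r^{N-1}dr .$$
The term with $A$ is finite because $U\in H^1(B_1)$. The term with $I$ is finite by Claim \ref{C:boundary}. The term with $D$ is finite by \eqref{positive} and the lower bound on $\psi$ in Claim \ref{C:weights}. Thus $q\in H^1(S^N_+)$. Since $q$ is even in $z$, it belongs to $H^1(S^N)$.

\EMPH{Step 2. The boundary condition}
Let $\zeta$ be a smooth function which vanishes near $0$ and equals $1$ on $[1,\infty)$, and let $\zeta_\eps=\zeta(z/\eps)$. Given $\varphi\in C^\infty(S^N)$, we test \eqref{Yamabe} on $S^N_+$ against $\zeta_\eps\varphi$. The term in which $\zeta_\eps$ is differentiated is
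$$\int_{S^N_+}\varphi\,\nabla q\cdot\nabla\zeta_\eps=-\frac1\eps\int_{B_1}\varphi\,\zeta'\Big(\frac z\eps\Big)\,rU_r\,dy .$$
The set $\{y\in B_1:z<\eps\}$ has measure $O(\eps^2)$. This term is therefore bounded by $C\|\nabla U\|_{L^2(z<\eps)}$, which tends to $0$. By Step 1, the other terms converge as $\eps\to0$. Hence
$$\int_{S^N_+}\Big(\nabla q\cdot\nabla\varphi+\frac{N(N-2)}{4}q\varphi-|q|^{\frac{4}{N-2}}q\varphi\Big)=0 .$$
The same identity holds on the lower hemisphere. Their sum says that $q$ is a weak solution on $S^N$.

\EMPH{Step 3. The converse}
Let $q$ be a solution of \eqref{Yamabe} which is even in $z$. Near the equator we use the coordinates $(y/|y|,z)$. Since $q$ is $C^2$ and even, $|\partial_zq|\leq C|z|$. Thus $U_r=-\frac rz\partial_zq$ is bounded, and so are the angular derivatives. It follows that $U$ is Lipschitz continuous on $\overline{B_1}$, and it is a finite energy profile.
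\end{proof}

Step 3 also gives the second assertion of Theorem \ref{T:Kelvin}. If $N\in\{3,4\}$, the nonlinearity is a polynomial, so $q$ is real-analytic. Being even, it is an analytic function of $y/|y|$ and $z^2=1-r^2$ near the equator. Hence $U$ extends analytically across $|y|=1$, and the extension satisfies \eqref{PE} by analytic continuation. This proves Theorem \ref{T:Kelvin}.

\section{Proof of the main result}
\label{S:proof}
We assume \eqref{range}. Until the end of \S\ref{SS:end}, $U$ is a profile on $\RR^N$. Its restriction to $B_1$ is a finite energy profile, so that $\EEE(1)\geq0$ by Proposition \ref{P:positive}.

\subsection{Propagation of the sign outside the cone}
For $r>1$, let
$$\mu(r)=\Big(1-\frac1{r^2}\Big)^{\frac{1+\delta}{2}},\qquad\text{so that}\qquad 0<\mu<1,\quad\mu'=\frac{(1+\delta)\mu}{r(r^2-1)} .$$

\begin{lemma}
\label{L:sign}
For all $r>1$, we have $\EEE(r)\geq0$ and
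\begin{equation}
\label{integral}
\mu(r)m(r)=\int_1^r\mu(s)\left[\frac{p+3}{2}A+\frac{1}{s^2-1}\Big(\frac{p-1}{2}D+(p+1)\delta\frac{\EEE}{s^N}\Big)\right]ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sys2}, the derivative of $\mu m$ is the integrand in \eqref{integral}. We integrate from $r_n$ to $r$, where $r_n\searrow1$ is given by Claim \ref{C:boundary}. Since $\delta\geq0$, we have $\mu(s)\leq C\sqrt{s-1}$, and thus $\mu(r_n)m(r_n)\to0$. The terms with $A$ and $D$ are nonnegative. The term with $\EEE$ is integrable near $s=1$, because $\EEE$ is continuous. We obtain \eqref{integral} by monotone convergence.

Let $g(r)=\max_{1\leq s\leq r}\max(-\EEE(s),0)$. We have
$$\int_1^r\frac{\mu(s)}{s^N(s^2-1)}\,ds\leq\int_1^r\frac{\mu'(s)}{1+\delta}\,ds=\frac{\mu(r)}{1+\delta}.$$
Hence \eqref{integral} implies $m(r)\geq-(p+1)g(r)$. By \eqref{sys1} and $\EEE(1)\geq0$,
$$r^\delta\EEE(r)\geq\alpha\int_1^rs^{2\alpha}m(s)\,ds\geq-\alpha(p+1)\int_1^rs^{2\alpha}g(s)\,ds .$$
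Therefore $g(r)\leq\alpha(p+1)\int_1^rs^{2\alpha}g(s)\,ds$, and $g=0$ by Gronwall's lemma.
\end{proof}

\subsection{A concavity argument}
By Lemma \ref{L:sign}, every term of the integrand in \eqref{integral} is nonnegative. Thus $M=\mu m$ is nonnegative and nondecreasing on $(1,\infty)$.

\begin{lemma}
\label{L:concavity}
The function $M$ vanishes on $(1,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $M(r_0)>0$ for some $r_0>1$. Then $m$ and $I$ are positive on $[r_0,\infty)$. By \eqref{integral} and \eqref{CS},
$$M'\geq\frac{p+3}{2}\mu A\geq\frac{p+3}{2}\,\frac{\mu m^2}{I}=\frac{p+3}{4}\,\frac{I'}{I}\,M .$$
Hence $MI^{-\frac{p+3}{4}}$ is nondecreasing, and it is bounded from below on $[r_0,\infty)$ by some $c_0>0$. Since $I'=2M/\mu\geq2M$, we get
$$\frac{d}{dr}\,I^{-\frac{p-1}{4}}=-\frac{p-1}{4}\,I^{-\frac{p+3}{4}}\,I'\leq-\frac{p-1}{2}\,c_0,\qquad r\geq r_0 .$$
A positive function on $[r_0,\infty)$ cannot satisfy this inequality.
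\end{proof}

\subsection{End of the proof}
\label{SS:end}
By Lemma \ref{L:concavity}, each term of the integrand in \eqref{integral} vanishes:
$$A=D=0\quad\text{and}\quad\delta\,\EEE=0\qquad\text{almost everywhere on }(1,\infty).$$
The set $\{|y|>1\}$ is connected, so $U$ equals a constant $b$ there. By \eqref{PE}, $b\in\{0,\kappa,-\kappa\}$. It remains to show that $U=b$ in $B_1$.

\EMPH{Case 1: $\delta>0$}
By continuity, $\EEE(1)=0$. Proposition \ref{P:positive} gives $\nabla U=0$ in $B_1$. As $U\in H^1_{\loc}(\RR^N)$, it is constant on $\RR^N$.

\EMPH{Case 2: $\delta=0$}
Here $N\geq3$ and $p=p_S$. Let $q$ be the $C^2$ solution of \eqref{Yamabe} given by Proposition \ref{P:sphere}. Since $U\in H^1_{\loc}(\RR^N)$, its trace on $|y|=1$ is $b$, so $q=b$ on the equator. Since $q$ is even, its normal derivative vanishes there. The function $h$ equal to $q-b$ on $S^N_+$ and to $0$ on the lower hemisphere therefore belongs to $W^{2,\infty}(S^N)$. Both $q$ and $b$ are bounded solutions of \eqref{Yamabe}, so $|\Delta_{S^N}h|\leq C|h|$.

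By the unique continuation theorem \cite[Theorem 17.2.6]{Hormander}, a solution of this inequality on a connected manifold vanishes identically if it vanishes to infinite order at one point. Hence $h=0$, and $U=b$ in $B_1$. This proves Theorem \ref{T:main}. \qed

\subsection{Asymptotically self-similar singularities}
We now prove Corollary \ref{C:typeI}. By \eqref{typeI} and Ascoli's theorem, any subsequence of the rescaled solutions has a further subsequence which converges locally uniformly on $\{t<0\}$. The limit $v$ solves \eqref{NLW} and satisfies
\begin{equation}
\label{boundv}
|t|^\alpha|v|+|t|^{\alpha+1}|\nabla_{t,x}v|\leq C .
\end{equation}
By assumption, $v$ is self-similar in the cone $\{|x|<-t\}$. We show that it is self-similar everywhere.

Fix $\lambda>0$ and let $h=v_\lambda-v$. Then $h=0$ for $|x|\leq-t$. By \eqref{boundv},
$$|\partial_t^2h-\Delta h|\leq Ct^{-2}|h| .$$
Fix $L>0$ and $t_0<0$. For $t\leq t_0$, let $F(t)$ be the $L^2$ norm of $\nabla_{t,x}h(t)$ on the ball $\{|x|<L-t\}$. In this ball, $h(t)$ is supported in the shell $\{-t\leq|x|<L-t\}$, which has width $L$. This has two consequences.

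First, by \eqref{boundv},
$$F(t)^2\leq C|t|^{N-1}|t|^{-2\alpha-2}=C|t|^{-1-\delta}\underset{t\to-\infty}{\longrightarrow}0 .$$
Second, integrating along the rays from the inner boundary of the shell, we get $\|h(t)\|_{L^2(|x|<L-t)}\leq CF(t)$, where $C$ depends only on $N$, $L$ and $t_0$. The energy inequality in the cone $\{|x|<L-t\}$ then gives
$$F(t)\leq F(t_1)+C\int_{t_1}^tF(s)\frac{ds}{s^2},\qquad t_1\leq t\leq t_0 .$$
Since $s^{-2}$ is integrable on $(-\infty,t_0]$, Gronwall's lemma yields $F(t_0)\leq CF(t_1)$, uniformly in $t_1$. Letting $t_1\to-\infty$ we obtain $F(t_0)=0$, and thus $h(t_0)=0$ on $\{|x|<L-t_0\}$.

As $L$, $t_0$ and $\lambda$ are arbitrary, $v$ has the form \eqref{SS} on $\{t<0\}$, with a Lipschitz profile on $\RR^N$. By Theorem \ref{T:main}, this profile is $0$, $\kappa$ or $-\kappa$. It coincides with $U$ on $B_1$, so it does not depend on the subsequence. The corollary follows. \qed

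\section{Stationary solutions with prescribed decay}
\label{S:degree}
In this section $N\geq3$ and $p=p_S$. We fix $k\geq1$, write $\RR^{N+1}=\CC\times\CC\times\RR^{N-3}$, and let
$$P(z_1,z_2,w)=\im\big(z_1^k\,\overline{z_2}\big).$$

\subsection{Solutions with a prescribed nodal set}
\begin{prop}
\label{P:nodal}
There is a solution $q$ of \eqref{Yamabe} such that $\sgn q=\sgn P$ on $S^N$. If $N=4$, it can be chosen even in $w$.
\end{prop}

\begin{proof}
Let $G_0$ be the circle acting by $(z_1,z_2)\mapsto(e^{i\theta}z_1,e^{ik\theta}z_2)$, and let $\tau(z_1,z_2,w)=(\overline{z_1},\overline{z_2},w)$. The polynomial $P$ is invariant under $G_0$ and odd under $\tau$. Moreover,
\begin{equation}
\label{fixed}
P(\xi)=0\quad\Longrightarrow\quad\tau\xi\in G_0\,\xi .
\end{equation}
Indeed, one can take $\theta=-2\arg z_1$ if $z_1\neq0$, and $\theta=-\frac2k\arg z_2$ if $z_1=0$ and $z_2\neq0$.

We use the following result of Hebey and Vaugon \cite{HeVa}. Let a compact group act by isometries on a compact $N$-dimensional manifold, possibly with boundary, and assume that all its orbits have positive dimension. Then the invariant functions of $H^1$ are compactly embedded in $L^{\frac{2N}{N-2}}$.

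\EMPH{Step 1. Minimization when $N\neq4$}
Let $G=G_0\times O(N-3)$, where the second factor acts on $w$ and is absent if $N=3$. All the orbits of $G$ on $S^N$ have positive dimension. Let $\HHH$ be the space of functions in $H^1(S^N)$ which are invariant under $G$ and odd under $\tau$. It contains $P$. By compactness, the quadratic form $\int|\nabla v|^2+\frac{N(N-2)}{4}v^2$ attains its minimum on the set $\{v\in\HHH:\|v\|_{L^{2N/(N-2)}}=1\}$.

\EMPH{Step 2. Minimization when $N=4$}
The points $w=\pm1$ are now fixed by $G_0$. We remove them, and identify the rest of $S^4$ conformally with the cylinder $\RR\times S^3$. The reflection $w\mapsto-w$ becomes $s\mapsto-s$, where $s$ is the variable in $\RR$. The two $H^1$ spaces correspond to each other, and \eqref{Yamabe} becomes $-\Delta v+v=v^3$.

Let $\HHH$ be the space of functions in $H^1(\RR\times S^3)$ which are invariant under $G_0$ and odd under $\tau$. Let $S>0$ be the infimum of $\|v\|_{H^1}^2$ on $\{v\in\HHH:\|v\|_{L^4}=1\}$, and let $(v_n)$ be a minimizing sequence. By the Sobolev inequality on the sets $K_j=[j,j+1]\times S^3$,
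$$1=\sum_{j\in\mathbb Z}\|v_n\|_{L^4(K_j)}^4\leq C\|v_n\|_{H^1}^2\,\sup_j\|v_n\|^2_{L^4(K_j)} .$$
After translations in $s$, we may thus assume $\|v_n\|_{L^4(K_0)}\geq c$. The group $G_0$ has no fixed point on $S^3$, so the embedding in $L^4(K_0)$ is compact. A subsequence therefore converges, weakly and almost everywhere, to some $v\in\HHH$ with $a=\|v\|_{L^4}^4\in(0,1]$. By the Brezis--Lieb lemma,
$$S=\|v\|_{H^1}^2+\lim\|v_n-v\|_{H^1}^2\geq S\big(\sqrt a+\sqrt{1-a}\big).$$
Hence $a=1$ and $v$ is a minimizer.

Translate $v$ so that each of the half-cylinders $\{\pm s>0\}$ carries one half of $\int v^4$. Take the half on which the $H^1$ norm is the smaller one, and extend it evenly. This is again a minimizer. So we may assume that $v$ is even in $s$.

\EMPH{Step 3. The sign}
In both cases, by the principle of symmetric criticality, a positive multiple of any minimizer solves the equation. In particular the minimizer $v$ is $C^2$. By \eqref{fixed}, it vanishes on $\{P=0\}$. The function $|v|\sgn P$ is thus locally Lipschitz, belongs to $\HHH$, and has the same norms as $v$. It is therefore a minimizer too, and it gives a solution $q$ of \eqref{Yamabe} with $qP\geq0$. If $N=4$, this solution is even in $w$.

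By the strong maximum principle, on each component of $\{P\neq0\}$ the function $q$ either has no zero or vanishes identically. The second alternative is excluded by unique continuation.
\end{proof}

\subsection{Asymptotic behaviour}
We prove Theorem \ref{T:degree}. Let $q$ be given by Proposition \ref{P:nodal}. We order the coordinates of $\RR^{N+1}$ so that the stereographic parametrization reads
$$z_1=\Omega(x)(x_1+ix_2),\qquad z_2=\Omega(x)-1+i\,\Omega(x)x_3,\qquad w=\Omega(x)(x_4,\ldots,x_N).$$
Let $\widetilde Q\in\Sigma$ be the image of $q$ by \eqref{stereo}, and let $H_0(x)=\im(x_1+ix_2)^k$. Then
$$\sgn\widetilde Q=\sgn(P\circ\sigma),\qquad P\circ\sigma(x)=2^kH_0(x)+O(|x|^{k+1})\quad\text{as }x\to0 .$$

The function $\widetilde Q$ solves a linear equation $\Delta\widetilde Q+V\widetilde Q=0$, where $V$ is H\"older continuous. By unique continuation, it vanishes to finite order at the origin. By a theorem of Bers \cite{Bers}, there is then a non-zero homogeneous harmonic polynomial $H$, of some degree $d$, such that $\widetilde Q(x)=H(x)+o(|x|^d)$.

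Letting $x\to0$ along rays in the inequality $\widetilde Q\,(P\circ\sigma)\geq0$, we obtain $HH_0\geq0$. Hence $\int_{S^{N-1}}HH_0>0$. Spherical harmonics of different degrees are orthogonal, so $d=k$. The polynomial $H_0$ is a product of $k$ pairwise non-proportional linear forms, and it changes sign across each of their kernels. Thus $H$ vanishes on these $k$ hyperplanes, and $H=cH_0$ with $c>0$.

The function $\TTT\widetilde Q$ belongs to $\Sigma$ and has the required expansion, up to the factor $c$. This factor is removed by scaling. \qed

\subsection{Application to self-similar solutions}
We prove Corollary \ref{C:many}.

\EMPH{Proof of \eqref{I:sign}}
A non-zero, nonnegative solution of \eqref{Yamabe} is positive by the maximum principle. By \cite{CGS}, the positive solutions are the functions
$$\xi\longmapsto\kappa(1-|a|^2)^{\frac\alpha2}(1-a\cdot\xi)^{-\alpha},\qquad a\in\RR^{N+1},\quad|a|<1 .$$
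Such a function is even in the last coordinate if and only if $a=(\ell,0)$. By Proposition \ref{P:sphere}, the corresponding profile is $\kappa_\ell$.

\EMPH{Proof of \eqref{I:many}}
Ding \cite{Ding} constructed a sequence $q_n$ of solutions of \eqref{Yamabe} which are invariant under $O(2)\times O(N-1)$, and such that $\int|q_n|^{\frac{2N}{N-2}}\to\infty$. They are even in the last coordinate, so they define finite energy profiles.

On the hyperboloid $\{t=-\sqrt{1+|x|^2}\}$, the solution \eqref{SS} equals $z^\alpha U(y)$ and the invariant measure is $z^{-N-1}dy$, with $z=\sqrt{1-|y|^2}$. The integral of $|u|^{\frac{2N}{N-2}}$ on this hyperboloid is therefore
$$\int_{B_1}|U|^{\frac{2N}{N-2}}\,\frac{dy}{z}=\frac12\int_{S^N}|q|^{\frac{2N}{N-2}} .$$
This quantity is thus Lorentz invariant. It takes a single value on the profiles $\pm\kappa_\ell$, and it tends to infinity along Ding's sequence. Point \eqref{I:many} follows.

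\EMPH{Proof of \eqref{I:lift}}
Let $N=4$ and $k\geq2$. By Propositions \ref{P:nodal} and \ref{P:sphere}, there is a finite energy profile $U$ with $\sgn U=\sgn P$, where $P$ is now viewed as a polynomial on $\RR^4=\CC^2$. The corresponding solution satisfies $\sgn u(t,x)=\sgn P(x)$ in the cone $\{|x|<-t\}$.

Assume that $a_0\partial_tu+a\cdot\nabla u=0$ in this cone, for some $(a_0,a)\in\RR\times\RR^4$. Taking $t$ very negative, we see that $a$ belongs to
$$\mathcal V=\big\{b\in\RR^4:\ \sgn P(x+sb)=\sgn P(x)\text{ for all }x\in\RR^4,\ s\in\RR\big\}.$$
This is a vector space, and it is invariant under $G_0$. Since $k\geq2$, the planes $\CC\times\{0\}$ and $\{0\}\times\CC$ are inequivalent irreducible representations of $G_0$. Hence $\mathcal V$, if it is not trivial, contains one of them. Then $\sgn P$ would be independent of $z_1$ or of $z_2$. This is impossible, because $P$ is not identically zero and vanishes on both planes.

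Thus $a=0$. If $a_0\neq0$, then $\alpha U+y\cdot\nabla U=0$ in $B_1$. Since $U$ is bounded near the origin, this forces $U=0$, a contradiction. Hence $(a_0,a)=0$. \qed

\appendix

\section{Properties of the weights}
\label{A:weights}
Here we prove Claim \ref{C:weights}. Let
$$K=1-r^2s^2,\qquad d\nu=\frac{s^N\,ds}{\sqrt{1-s^2}},\qquad\text{so that}\qquad\phi=\int_0^1K^{\frac\delta2}d\nu,\quad\psi=\int_0^1K^{\frac\delta2-1}d\nu .$$
Identity \eqref{w1} follows from $r\partial_rK=-2(1-K)$.

Next, the right-hand side of \eqref{w2} minus its left-hand side equals
$$r^2\int_0^1\Big[\big((N+\delta)s^2-(N+1)\big)K^{\frac\delta2-1}+(2-\delta)(1-r^2)s^2K^{\frac\delta2-2}\Big]d\nu .$$
Writing $1-r^2=K-r^2(1-s^2)$, we find that this is
\begin{multline*}
r^2\int_0^1\Big[\big((N+2)s^2-(N+1)\big)K^{\frac\delta2-1}-(2-\delta)r^2s^2(1-s^2)K^{\frac\delta2-2}\Big]d\nu\\
=-r^2\int_0^1\frac{\partial}{\partial s}\Big(s^{N+1}\sqrt{1-s^2}\,K^{\frac\delta2-1}\Big)ds=0 .
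\end{multline*}
This proves \eqref{w2}.

The first inequality in \eqref{w3} follows from $1-r^2\leq K$. Since $\delta\geq0$ and $K\leq1$,
$$\psi(r)\leq\int_0^1\frac{ds}{(1-r^2s^2)\sqrt{1-s^2}}=\frac{\pi}{2\sqrt{1-r^2}},$$
which is the second one.

Finally, let $\delta=0$. For $r\leq s\leq1$ we have $K\leq2(1-r^2)$. Thus
$$\psi(r)\geq\frac{r^{N-1}}{2(1-r^2)}\int_r^1\frac{s\,ds}{\sqrt{1-s^2}}=\frac{r^{N-1}}{2\sqrt{1-r^2}} .$$
Together with $\psi(r)\geq\psi(0)>0$, this gives the lower bound. \qed

\end{document}
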